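\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Css}{C^{\mathrm{ss}}}
\newcommand{\Cs}{C^{\mathrm{s}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}

\title[Small resolutions of the Coble fourfold]{Small resolutions of the Coble fourfold,\\ $\fS_6$-invariant quartics, and del Pezzo surfaces}
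\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov, Kuznetsov, and Shramov found two symmetric small resolutions of the Coble fourfold.
We determine all its small resolutions, assuming neither symmetry nor projectivity.
There are $882$ of them, all are projective, and they form six isomorphism classes,
one for each del Pezzo surface of degree at least five.
They cut out exactly the projective small resolutions of every $30$-nodal $\fS_6$-invariant quartic threefold.
We also classify the small resolutions of the moduli space of $3m$ points in the plane,
and show that non-projective ones exist whenever $m\geqslant 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic zero, and write $\mathbf{p}_d=x_1^d+\dots+x_6^d$.
The {\sf Coble fourfold} is the variety
\begin{equation*}
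\cY=\big\{\mathbf{p}_1=0,\ x_0^2=\mathbf{p}_4-\tfrac14\mathbf{p}_2^2\big\}\subset\P(2,1^6).
\end{equation*}
It is a Gorenstein Fano variety, singular along $15$ lines.
One has $\Aut(\cY)\cong\fS_6\times\mumu_2$, where $\mumu_2$ is generated by the involution
$\sigma\colon x_0\mapsto -x_0$, see~\cite[\S3.1]{CKS}.
This group contains two copies of $\fS_6$.
The {\sf natural} one permutes $x_1,\dots,x_6$, and the {\sf twisted} one in addition multiplies $x_0$ by the sign of the permutation.
We put $\fS_{4,2}=\fS_4\times\fS_2$ and $\fA_{4,2}=\fS_{4,2}\cap\fA_6$.
The images of the usual subgroups $\fS_5$, $\fA_5$, $\fS_{4,2}$, $\fA_{4,2}$ under outer automorphisms of $\fS_6$ are called {\sf non-standard}.

The first main theorem of Cheltsov, Kuznetsov, and Shramov \cite[Theorem~1.9]{CKS} provides small resolutions
\begin{equation*}
\rho_{5,1}\colon\cY_{5,1}\to\cY
\qquad\text{and}\qquad
\rho_{4,2}\colon\cY_{4,2}\to\cY,
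\end{equation*}
equivariant for non-standard subgroups $\fS_5$ and $\fS_{4,2}$ of the twisted $\fS_6$.
Here $\cY_{5,1}$ is a $\P^2$-bundle $p\colon\cY_{5,1}\to S$ over the quintic del Pezzo surface,
and $\cY_{4,2}$ is the blow up of $\P^2\times\P^2$ in four points; both fourfolds occur in the earlier paper~\cite{FV}.
They are related by a small birational map lying over a contraction $S\to\P^2$.
The exceptional locus of $\rho_{5,1}$ consists of five sections of $p$ and ten surfaces $R_L$,
indexed by the lines $L\subset S$, with $p(R_L)=L$, see~\cite[\S2.2]{CKS}.

Our aim is to find all small resolutions of $\cY$.
By a {\sf small resolution} of a normal variety $Y$ we mean a proper birational morphism $Y'\to Y$
from a smooth irreducible algebraic space, with exceptional locus of codimension at least two.
Two resolutions are identified if they are isomorphic over $Y$.
Our first result shows that the two resolutions above are the extreme members of a series of six.

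\begin{theorem}\label{theorem:coble}
The Coble fourfold has exactly $882$ small resolutions, and all of them are projective.
They can be described as follows.
\begin{itemize}
\item[(i)]
For every birational morphism $\varphi\colon S\to S'$ onto a smooth surface,
flopping the surfaces $R_L$ over the lines $L$ contracted by $\varphi$ gives a small resolution $\rho_\varphi\colon\cY_\varphi\to\cY$.
It fits into a commutative diagram
\begin{equation}\label{diagram:main}
\vcenter{\xymatrix{
\cY_{5,1}\ar@{-->}[r]\ar[d]_p & \cY_\varphi\ar[d]^{p_\varphi}\\
S\ar[r]^\varphi & S'
}}
\end{equation}
in which $p_\varphi$ is a morphism.

\item[(ii)]
Every small resolution of $\cY$ has the form $g\circ\rho_\varphi$ with $g\in\Aut(\cY)$.

\item[(iii)]
Two fourfolds $\cY_\varphi$ are isomorphic if and only if the corresponding surfaces $S'$ are.
One gets $\cY_{5,1}$ for $S'=S$, and $\cY_{4,2}$ for $S'=\P^2$.
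The automorphism group and the number $N$ of resolutions in each class are given by the table,
where $S_d$ is the del Pezzo surface of degree~$d$.
\end{itemize}
\begin{equation*}\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|c|c|}
\hline
S' & S & S_6 & S_7 & \mathbb{F}_1 & \P^1\times\P^1 & \P^2\\
\hline
\Aut(\cY_\varphi) & \fS_5 & \fS_3\times\fS_2 & \fS_2\times\fS_2 & \fS_3 & \fS_3\times\fS_2 & \fS_4\times\fS_2\\
\hline
N & 12 & 120 & 360 & 240 & 120 & 30\\
\hline
\end{array}
\end{equation*}
\end{theorem}

In particular, the two resolutions of~\cite{CKS} account for all possible symmetries.

\begin{corollary}\label{corollary:equivariant}
Let $G\subset\Aut(\cY)$ be a subgroup.
Then $\cY$ has a $G$-equivariant small resolution if and only if $G$ lies in a non-standard subgroup $\fS_5$ or $\fS_{4,2}$ of the twisted~$\fS_6$.
\end{corollary}

Next, consider the $\fS_6$-invariant quartic threefolds
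\begin{equation*}
X_t=\{\mathbf{p}_1=\mathbf{p}_4-t\mathbf{p}_2^2=0\}\subset\P^5,
\qquad
t\in\Bbbk\setminus\mathfrak{D},
\quad
\mathfrak{D}=\big\{\tfrac14,\tfrac12,\tfrac16,\tfrac7{10}\big\}.
\end{equation*}
The singular locus of $X_t$ consists of $30$ nodes, so $X_t$ has $2^{30}$ small resolutions.
Choose $\tau$ with $\tau^2=4t-1$, and identify $X_t$ with the divisor
\begin{equation*}
\cX_\tau=\big\{x_0+\tfrac{\tau}{2}\mathbf{p}_2=0\big\}\subset\cY.
\end{equation*}
By \cite[Theorems~1.14 and~1.15]{CKS}, its preimage in $\cY_{5,1}$ is a small resolution of $X_t$,
and $p$ makes it a conic bundle over $S$ whose discriminant $\Delta\subset S$ belongs to the Wiman--Edge pencil.
Our second result says that every projective small resolution of $X_t$ has a similar structure.

\begin{theorem}\label{theorem:quartics}
Let $t\in\Bbbk\setminus\mathfrak{D}$.
\begin{itemize}
\item[(i)]
Taking the preimage of $\cX_\tau$ is a bijection from the set of small resolutions of $\cY$
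to the set of projective small resolutions of $X_t$.
Thus exactly $882$ of the $2^{30}$ small resolutions of $X_t$ are projective.

\item[(ii)]
These form six isomorphism classes, represented by the threefolds $\rho_\varphi^{-1}(\cX_\tau)$.
Away from the points blown up by $\varphi$, the morphism $p_\varphi\colon\rho_\varphi^{-1}(\cX_\tau)\to S'$
is a flat conic bundle with discriminant~$\varphi(\Delta)$.

\item[(iii)]
For a subgroup $G\subset\fS_6$, the quartic $X_t$ has a $G$-equivariant projective small resolution
if and only if $G$ lies in a non-standard subgroup $\fA_5$ or $\fA_{4,2}$.
\end{itemize}
\end{theorem}

Both theorems rest on a more general one.
Let $\cP_n$ be the GIT quotient of $(\P^2)^n$ by $\mathrm{SL}_3$ with equal weights.
It is classical that $\cY\cong\cP_6$, see~\cite{DO}.
If $n$ is prime to $3$, then $\cP_n$ is smooth, so let $n=3m$ with $m\geqslant2$.
We call an $m$-element subset of $\{1,\dots,n\}$ a {\sf block}.
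A family $\Gamma$ of blocks is {\sf admissible} if every partition of $\{1,\dots,n\}$ into three blocks
has both a member in $\Gamma$ and a member outside $\Gamma$.
A vector $a\in\Q^n$ with zero sum is {\sf generic} if $a_I=\sum_{i\in I}a_i$ is non-zero for every block $I$.
Such a vector defines an admissible family
\begin{equation*}
\Gamma_a=\{I\mid a_I>0\}.
\end{equation*}

\begin{theorem}\label{theorem:points}
Let $m\geqslant2$.
The small resolutions of $\cP_{3m}$ are in natural bijection with the admissible families of blocks,
and the projective ones correspond to the families~$\Gamma_a$.
If $m\geqslant3$, then $\cP_{3m}$ has a non-projective small resolution.
\end{theorem}

Let us comment on earlier work.
That a perturbation of the weights yields a small resolution is well known, see Hu~\cite{Hu} and, for points in the plane, Incensi~\cite{Incensi}.
That all projective models arise by varying the weights is an instance of the theory of Hu and Keel~\cite{HK}.
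The description of complete torus quotients by choices between opposite strata goes back to Bia{\l}ynicki-Birula and Sommese~\cite{BBS}.
The results closest to ours concern points on a line and related spaces.
Finkelnberg~\cite{Finkelnberg} found that $332$ of the $1024$ small resolutions of the Segre cubic are projective,
and Hubbard~\cite{Hubbard} obtained all crepant resolutions of hyperpolygon spaces, projective or not, from their Cox rings.
We use the same Cox ring point of view.
The twelve conic bundles on $X_t$ given by the first column of the table were studied, for a larger family of quartics, by Verra~\cite{Verra}.
We do not treat the quartics with $t\in\mathfrak{D}$, and the question of stable rationality of $X_t$ raised in~\cite{CKS} is not settled here.

\smallskip
The paper is organized as follows.
Theorem~\ref{theorem:points} is proved in~\S\ref{section:points}.
In~\S\ref{section:coble} we specialize to six points and deduce Theorem~\ref{theorem:coble} and Corollary~\ref{corollary:equivariant}.
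In~\S\ref{section:quartics} we pass to the quartics and prove Theorem~\ref{theorem:quartics}.

\section{Small resolutions of spaces of point configurations}
\label{section:points}

In this section $n=3m\geqslant 6$ and $\cP=\cP_n$.
We present $\cP$ as a torus quotient and attach a small resolution to each admissible family.
Then we show that there are no others.

\subsection{Torus action on the cone over the Grassmannian}

Let $C$ be the affine cone over $\Gr(3,n)$.
A non-zero point of $C$ is a $3\times n$ matrix of rank three modulo $\mathrm{SL}_3$,
and its Pl\"ucker coordinates $[ijk]$ are the maximal minors.
The torus $T=\mathbb{G}_{\mathrm{m}}^n/\mumu_3$ acts on $C$ by scaling the columns.
Its characters are the vectors $w\in\ZZ^n$ whose sum $|w|$ is divisible by three.
We write $\one=(1,\dots,1)$.

We use the Gelfand--MacPherson correspondence and the usual stability criterion, see~\cite{GM,DO}.
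For $w\in\Q_{>0}^n$, the GIT quotient of $C$ by $T$ with respect to $w$ is the GIT quotient of $(\P^2)^n$ with weights~$w$.
A point of $C$ is $w$-semistable if and only if its columns are non-zero and define points $P_1,\dots,P_n\in\P^2$ such that
\begin{equation}\label{eq:stability}
\sum_{P_i=P}w_i\leqslant\tfrac13|w|
\qquad\text{and}\qquad
\sum_{P_i\in\ell}w_i\leqslant\tfrac23|w|
\end{equation}
for every point $P$ and every line $\ell$ in $\P^2$.
It is $w$-stable if and only if these inequalities are strict.

The stabilizer in $\mathbb{G}_{\mathrm{m}}^n$ of a subspace of $\Bbbk^n$ is the unit group of a subalgebra of $\Bbbk^n$, so it is connected.
For a $w$-stable point it is finite modulo scalars, hence consists of scalars.
Thus $T$ acts freely on the $w$-stable locus, which is therefore a $T$-torsor over a smooth variety.

Let $\Cs\subset\Css$ be the stable and the semistable loci for $w=\one$.
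Let $q\colon\Css\to\cP$ be the quotient map and put $\cP^\circ=q(\Cs)$, so that $q^{-1}(\cP^\circ)=\Cs$.
The ring $\Bbbk[C]$ is factorial, its units are constant, and by~\eqref{eq:stability} the complement of $\Cs$ in $C$ has codimension at least two.
Hence $\Pic(\cP^\circ)$ is the character lattice of $T$.

For a block $I$, define closed $T$-invariant subsets of $\Css$ by
\begin{align*}
A_I&=\{\text{the points $P_i$ with $i\in I$ coincide}\},\\
B_I&=\{\text{the points $P_j$ with $j\notin I$ are collinear}\}.
\end{align*}
Their union over all blocks is $\Css\setminus\Cs$.
Each of these sets is irreducible of codimension $2m-2\geqslant2$, and its general point lies in none of the others.
We put
\begin{equation*}
\Lambda_I=q(A_I\cup B_I).
\end{equation*}
This is a closed subset of $\cP$, since $q$ is a good quotient.

\begin{lemma}\label{lemma:disjoint}
If $I\neq J$ and $\Lambda_I\cap\Lambda_J\neq\varnothing$, then $I\cap J=\varnothing$.
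\end{lemma}

\begin{proof}
A good quotient separates disjoint closed invariant subsets, so $A_I\cup B_I$ and $A_J\cup B_J$ have a common point $x$.
By semistability of $x$, at most $m$ of the points $P_i$ coincide and at most $2m$ are collinear.

If $x\in A_I\cap A_J$, the assertion follows at once.
If $x\in B_I\cap B_J$, the two lines involved are distinct.
Then the $m+|I\cap J|$ points with indices outside $I\cup J$ coincide, so $I\cap J=\varnothing$.
In the remaining case we may assume $x\in A_I\cap B_J$.
Since $I\not\subset J$, the line containing the points with indices outside $J$ contains all $P_i$ with $i\in I$.
It thus contains $2m+|I\cap J|$ of the points, and again $I\cap J=\varnothing$.
\end{proof}

We will need coordinates adapted to a block $I$.
Place the columns indexed by $I$ first, and consider the matrices
\begin{equation}\label{eq:block}
x(\xi,\eta)=\begin{pmatrix}v&\xi\\ \eta&M\end{pmatrix},
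\end{equation}
where $v$, $\xi$, $\eta$, $M$ have sizes $1\times m$, $1\times2m$, $2\times m$, $2\times2m$, respectively.
Every point of $A_I$ has such a representative with $\eta=0$, and every point of $B_I$ has one with $\xi=0$.
Multiplying the first row by $s\neq0$ and the first $m$ columns by $s^{-1}$, we see that
\begin{equation}\label{eq:orbit}
x(\xi,s\eta)\ \text{and}\ x(s\xi,\eta)\ \text{lie in the same $T$-orbit}.
\end{equation}
A regular function of weight $d\cdot\one$ has degree $dm$ in the Pl\"ucker coordinates, so it takes equal values at these two points.
In particular, it takes equal values at $x(\xi,0)$, $x(0,0)$, and $x(0,\eta)$.
Consequently
\begin{equation}\label{eq:Lambda}
\Lambda_I=q(A_I)=q(B_I)=\{q(x(0,0))\mid x(0,0)\in\Css\}.
\end{equation}

\subsection{Resolutions defined by admissible families}

For a family of blocks $\Gamma$, set
\begin{equation*}
U_\Gamma=\Css\setminus\Big(\bigcup_{I\in\Gamma}A_I\ \cup\ \bigcup_{I\notin\Gamma}B_I\Big).
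\end{equation*}
This open set determines $\Gamma$, because it meets $B_I$ exactly when $I\in\Gamma$.

\begin{proposition}\label{proposition:existence}
If $\Gamma$ is admissible, then $U_\Gamma$ is a $T$-torsor over a smooth variety $\cP_\Gamma$, and $q$ induces a small resolution
$\rho_\Gamma\colon\cP_\Gamma\to\cP$.
If $\Gamma=\Gamma_a$, then $\cP_\Gamma$ is projective, and the $\Q$-line bundle defined by $a$ is $\rho_\Gamma$-ample.
Distinct admissible families give distinct resolutions.
\end{proposition}

\begin{proof}
First let $\Gamma=\Gamma_a$, and take $w=\one+\varepsilon a$ with $\varepsilon>0$ small and rational.
By~\eqref{eq:stability}, every $w$-semistable point lies in $\Css$.
For a point of $\Css$, the inequalities allow it to lie in $A_I$ only if $a_I<0$, and in $B_I$ only if $a_I>0$.
They impose no other conditions, and equality never occurs.
So the $w$-semistable and the $w$-stable loci both equal $U_\Gamma$.

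Hence $\cP_\Gamma=U_\Gamma/T$ is smooth and projective, and $w$ is ample on it.
As $\one$ is pulled back from $\cP$, the class $a$ is $\rho_\Gamma$-ample.
The morphism $\rho_\Gamma$ is an isomorphism over $\cP^\circ$,
and the complement of $\rho_\Gamma^{-1}(\cP^\circ)$ has codimension $2m-2$.
Thus $\rho_\Gamma$ is a small resolution.

Now let $\Gamma$ be any admissible family.
For a partition $\pi=\{I,J,K\}$ into blocks, let $V_\pi\subset\cP$ be the complement of the union of the sets $\Lambda_H$ with $H\notin\pi$.
By Lemma~\ref{lemma:disjoint}, the open sets $V_\pi$ cover $\cP$.
Since $\Gamma$ is admissible, there is a generic vector $a$ such that $\Gamma_a$ and $\Gamma$ contain the same members of $\pi$.
Then $U_\Gamma$ and $U_{\Gamma_a}$ agree over $V_\pi$.
So the quotient exists over each $V_\pi$ and is a small resolution of it.
These quotients glue to a variety $\cP_\Gamma$, and $\rho_\Gamma$ is proper because properness is local on the target.

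Finally, suppose that $\cP_\Gamma\cong\cP_{\Gamma'}$ over $\cP$.
The torsors $U_\Gamma$ and $U_{\Gamma'}$ are identified over $\cP^\circ$.
A $T$-torsor amounts to a collection of line bundles, so this identification extends across codimension two.
The extension commutes with the embeddings into $C$, because it does so on a dense subset.
Therefore $U_\Gamma=U_{\Gamma'}$, and $\Gamma=\Gamma'$.
\end{proof}

The proof also shows that $\cP\setminus\cP^\circ$ has codimension at least two. Thus
\begin{equation}\label{eq:Cl}
\Cl(\cP)\otimes\Q\cong\Q^n,
\end{equation}
with $\one$ corresponding to an ample class.

\subsection{Arbitrary small resolutions}

Let $\rho\colon\cP'\to\cP$ be any small resolution.
There may be no ample class on $\cP'$, so we work with the torsor $\Cs\to\cP^\circ$ instead.

\begin{lemma}\label{lemma:open}
There is a $T$-invariant open subset $U$ with $\Cs\subset U\subset\Css$ and a $T$-torsor $U\to\cP'$ whose composition with $\rho$ is~$q$.
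\end{lemma}

\begin{proof}
We will use the following fact twice.
A separated birational morphism between smooth spaces which is \'etale in codimension one is an open embedding.
Indeed, its Jacobian determinant has no zeros, so it is \'etale, and Zariski's Main Theorem applies.

This fact shows that $\rho$ is an isomorphism over $\cP^\circ$.
So we regard $\cP^\circ$ as an open subset of $\cP'$.
Its complement has codimension at least two, since $\rho$ is small.
As $\cP'$ is smooth, line bundles on $\cP^\circ$ extend uniquely to $\cP'$.
Hence $\Cs\to\cP^\circ$ extends to a $T$-torsor $U\to\cP'$.
Since $U$ is smooth and $C$ is affine, the inclusion $\Cs\subset C$ extends to an equivariant morphism $f\colon U\to C$.

Choose $d>0$ such that the regular functions of weight $d\cdot\one$ on $C$ are the sections of a very ample line bundle $\mathscr{L}$ on $\cP$.
The line bundle on $\cP'$ associated with $U$ and $d\cdot\one$ is $\rho^*\mathscr{L}$,
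and $f^*F$ corresponds to $\rho^*F$ for every such function~$F$; both claims can be checked on $\cP^\circ$.
Thus the functions $f^*F$ have no common zero.
So $f(U)\subset\Css$, and $q\circ f$ is the composition $U\to\cP'\to\cP$.

In particular, $f$ avoids the vertex of $C$.
It is a separated birational morphism from $U$ to the smooth variety $\Css$, and it is \'etale in codimension one.
Therefore it is an open embedding.
\end{proof}

To identify $U$, we use first that $\cP'$ is separated, and then that $\rho$ is surjective.

\begin{lemma}\label{lemma:separated}
There is no block $I$ such that $U$ meets both $A_I$ and $B_I$.
\end{lemma}

\begin{proof}
Suppose that $I$ is such a block.
Since $U$ is open, it contains both $x(\xi,0)$ and $x(0,\eta)$ for a general choice of $v,M,\xi,\eta$ in~\eqref{eq:block}.
Then $s\mapsto x(\xi,s\eta)$ and $s\mapsto x(s\xi,\eta)$ map a neighborhood of $0\in\mathbb{A}^1$ to $U$.
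By~\eqref{eq:orbit}, the induced maps to $\cP'$ agree for $s\neq0$.
As $\cP'$ is separated, they agree at $s=0$ too.
So $x(\xi,0)$ and $x(0,\eta)$ lie in the same $T$-orbit.
This is impossible: the first point is in $A_I$, and the second is not, since $m\geqslant2$ and $\eta$ is general.
\end{proof}

\begin{lemma}\label{lemma:surjective}
Every partition $\pi$ into three blocks has members $I$ and $K$ such that $U$ meets $A_I\cap B_K$.
\end{lemma}

\begin{proof}
Let $x_\pi\in\Css$ be the matrix whose columns equal the three standard basis vectors on the three blocks of $\pi$.
Its non-zero Pl\"ucker coordinates are the {\sf transversal} ones, those having one index in each block.
Since $\rho$ is surjective, there is $x\in U$ with $q(x)=q(x_\pi)$.

Let $\Omega\subset\Q^n$ be the cone spanned by the weights of the Pl\"ucker coordinates that do not vanish at $x$.
It contains $\one$; let $\Omega_0$ be its smallest face containing $\one$.
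By the definition of $\Omega_0$, the following conditions on a Pl\"ucker coordinate are equivalent:
\begin{itemize}
\item it does not vanish at $x$ and its weight lies in $\Omega_0$;
\item it is a factor of a monomial of weight proportional to $\one$ that does not vanish at $x$.
\end{itemize}
The second condition depends only on $q(x)$, so it can be tested at $x_\pi$.
There it singles out the transversal coordinates, since their product has weight proportional to~$\one$.

Take a linear form that cuts out the face $\Omega_0$, that is, vanishes on it and is positive on the rest of $\Omega$.
Its coefficients $b_1,\dots,b_n$ satisfy $b_i+b_j+b_k=0$ if $[ijk]$ is transversal,
and $b_i+b_j+b_k>0$ for every other coordinate that does not vanish at $x$.
The equalities force $b$ to be constant on each block.
Name the blocks $I,J,K$ so that its values on them are $\beta_1\leqslant\beta_2\leqslant\beta_3$.
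As $\beta_1+\beta_2+\beta_3=0$, we get
\begin{equation*}
2\beta_1+\beta_2\leqslant0,\qquad 2\beta_1+\beta_3\leqslant0,\qquad \beta_1+2\beta_2\leqslant0.
\end{equation*}
Hence $[ii'j]=[ii'k]=[ijj']=0$ at $x$ for all $i,i'\in I$, $j,j'\in J$, and $k\in K$, whereas $[ijk]\neq0$.
The first two equations put $P_{i'}$ on the distinct lines $P_iP_j$ and $P_iP_k$, so $P_{i'}=P_i$.
The third puts $P_{j'}$ on the line $P_iP_j$.
Thus $x\in A_I\cap B_K$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:points}}

By Proposition~\ref{proposition:existence}, the assignment $\Gamma\mapsto\rho_\Gamma$ is well defined and injective.
Given a small resolution $\cP'\to\cP$, take $U$ as in Lemma~\ref{lemma:open} and put
\begin{equation*}
\Gamma=\{I\mid U\cap B_I\neq\varnothing\}.
\end{equation*}
By Lemma~\ref{lemma:separated}, if $U$ meets $A_I$, then $I\notin\Gamma$.
So $U\subset U_\Gamma$, and Lemma~\ref{lemma:surjective} shows that $\Gamma$ is admissible.
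Then $\cP'=U/T$ is an open subset of $\cP_\Gamma$ which is proper over $\cP$.
Therefore $\cP'=\cP_\Gamma$.

Suppose that $\cP'$ is projective.
The relatively ample classes form a non-empty open cone in $\Pic(\cP')\otimes\Q=\Cl(\cP)\otimes\Q$, invariant under translation by $\Q\cdot\one$.
By~\eqref{eq:Cl}, this cone contains a generic vector $a$.
A small resolution on which a Weil divisor class $D$ becomes relatively ample equals
\begin{equation}\label{eq:Proj}
\mathrm{Proj}_{\cP}\bigoplus_{d\geqslant0}\mathscr{O}_{\cP}(dD).
\end{equation}
Taking for $D$ a positive multiple of $a$, we conclude that $\cP'=\cP_{\Gamma_a}$.

Finally, let $m\geqslant3$, and choose a set $H\subset\{5,\dots,n-1\}$ with $m-2$ elements.
Let $\Gamma$ consist of all blocks containing $n$, together with $H\cup\{1,2\}$ and $H\cup\{3,4\}$.
The last two blocks intersect, so $\Gamma$ is admissible.
If $\Gamma=\Gamma_a$, then
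\begin{equation*}
0<a_{H\cup\{1,2\}}+a_{H\cup\{3,4\}}=a_{H\cup\{1,3\}}+a_{H\cup\{2,4\}}<0,
\end{equation*}
which is absurd. Hence $\cP_\Gamma$ is not projective.
\qed

\section{Small resolutions of the Coble fourfold}
\label{section:coble}

From now on $m=2$. We identify $\cY$ with $\cP_6$ and write $\cY_\Gamma$ for $\cP_\Gamma$.
A family of blocks is now a graph on the vertices $1,\dots,6$.
It is admissible when neither it nor its complement contains three pairwise disjoint edges.

By~\eqref{eq:Lambda}, each of the $15$ sets $\Lambda_{ij}$ is irreducible,
and its points are determined by configurations of four points on a line, so $\dim\Lambda_{ij}\leqslant1$.
Their union contains $\Sing(\cY)$.
Hence the sets $\Lambda_{ij}$ are precisely the $15$ singular lines of $\cY$.

\subsection{Admissible graphs}

A vertex joined to all the others will be called an {\sf apex}.
We will use the elementary fact that if a graph has no two disjoint edges, then its edges either share a vertex or form a triangle.

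\begin{lemma}\label{lemma:apex}
If $\Gamma$ is admissible, then exactly one of $\Gamma$ and its complement has an apex.
\end{lemma}

\begin{proof}
An apex of the complement is an isolated vertex of $\Gamma$, so the two possibilities exclude each other.
Suppose that $\Gamma$ has neither an apex nor an isolated vertex.
Then it has two disjoint edges, say $12$ and $34$, and so $56\notin\Gamma$.
The vertex $5$ has a neighbor, and we may assume that $15\in\Gamma$.
Then $26\notin\Gamma$. There are two cases.

Assume that $6$ is joined to $3$ or $4$, say $36\in\Gamma$.
The pairs of edges $12,36$ and $15,36$ show that $45,24\notin\Gamma$.
So there are no edges between $\{2,5\}$ and $\{4,6\}$.
Since neither $1$ nor $3$ is an apex, there are $i\in\{4,6\}$ and $j\in\{2,5\}$ with $1i,3j\notin\Gamma$.
The two remaining vertices are not joined either.
This gives three disjoint edges in the complement, a contradiction.

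Otherwise $36,46\notin\Gamma$.
Then $16\in\Gamma$, and hence $25\notin\Gamma$.
Since $1$ is not an apex, we may assume that $13\notin\Gamma$.
Now the complement contains $13$, $25$, and $46$, again a contradiction.
\end{proof}

Let $6$ be an apex of a graph $\Gamma$, and let $\Theta$ be the set of edges of $\Gamma$ not containing~$6$.
Then $\Gamma$ is admissible if and only if $\Theta$ has no two disjoint edges.
Up to relabeling, this leaves the six possibilities in the table below.
The second column gives a generic vector $a$ with $\Gamma=\Gamma_a$, and the third gives the automorphism group of the graph $\Gamma$.
The last two columns will be used in~\S\ref{subsection:dP}.
\begin{equation}\label{table}\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
\Theta & a & \Aut(\Gamma) & c & S'\\
\hline
\varnothing & (-1,-1,-1,-1,-1,5) & \fS_5 & (1,1,1,1,1) & S\\
12 & (1,1,-3,-3,-3,7) & \fS_3\times\fS_2 & (3,3,2,2,2) & S_6\\
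12,13 & (2,-1,-1,-3,-3,6) & \fS_2\times\fS_2 & (4,3,3,2,2) & S_7\\
12,13,14 & (2,-1,-1,-1,-3,4) & \fS_3 & (3,2,2,2,1) & \mathbb{F}_1\\
12,13,23 & (1,1,1,-4,-4,5) & \fS_3\times\fS_2 & (2,2,2,1,1) & \P^1\times\P^1\\
12,13,14,15 & (2,-1,-1,-1,-1,2) & \fS_4\times\fS_2 & (2,1,1,1,1) & \P^2\\
\hline
\end{array}
\end{equation}
The six graphs are distinguished by their numbers of edges and their automorphism groups.
We denote the graph in the first row by $\Gamma_0$.

\subsection{Action of the automorphism group}

The group $\Aut(\cY)$ acts on the set of small resolutions by composition, and hence on the set of admissible graphs.

\begin{lemma}\label{lemma:action}
The involution $\sigma$ takes a graph to its complement.
The twisted $\fS_6$ acts as the group of all relabelings of the vertices, and the stabilizers of vertices are its non-standard subgroups $\fS_5$.
The group $\Aut(\cY)$ has six orbits, represented by the rows of~\eqref{table}, and the stabilizer of $\Gamma$ is $\Aut(\Gamma)$.
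The resolutions $\rho_{5,1}$ and $\rho_{4,2}$ lie in the first and the last orbit, respectively.
\end{lemma}

\begin{proof}
Permutations of the columns induce automorphisms of $\cY$ that relabel the graphs.
Taking orthogonal complements in $\Bbbk^6$ is an involution of $\Gr(3,6)$.
It commutes with these permutations, inverts the torus action, and exchanges complementary Pl\"ucker coordinates up to sign.
So it induces an involution of $\cY$.
The set $A_{ij}$ is cut out by the coordinates $[ijk]$, and $B_{ij}$ by the complementary ones.
Hence this involution takes a graph to its complement.

We have obtained a homomorphism $\fS_6\times\mumu_2\to\Aut(\cY)$.
By Lemma~\ref{lemma:apex}, no admissible graph is isomorphic to its complement.
Also, relabelings act faithfully on the six graphs isomorphic to $\Gamma_0$.
So the homomorphism is injective, and thus bijective.
The involution just constructed is central, so it is $\sigma$.
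The description of orbits and stabilizers now follows from Lemma~\ref{lemma:apex}.

The stabilizers of $\rho_{5,1}$ and $\rho_{4,2}$ have orders divisible by $120$ and $48$, which determines their rows in~\eqref{table}.
In particular, the relabelings fixing a suitable vertex form a non-standard subgroup $\fS_5$ of the twisted $\fS_6$.
Its conjugates generate both the group of all relabelings and the twisted $\fS_6$, so these two groups coincide.
\end{proof}

After relabeling, we may and do assume that $\cY_{5,1}=\cY_{\Gamma_0}$.

\subsection{Morphisms to del Pezzo surfaces}
\label{subsection:dP}

The surface $S$ is the GIT quotient of $(\P^1)^5$ with equal weights, see~\cite{DO}.
It parameterizes quintuples $Q_1,\dots,Q_5$ in which no three points coincide.
Its ten lines are the curves $L_{ij}=\{Q_i=Q_j\}$, and two distinct lines meet exactly when their pairs of indices are disjoint.

Therefore the sets $\Theta$ with no two disjoint edges correspond to the sets of pairwise disjoint lines on $S$,
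that is, to the birational morphisms $\varphi\colon S\to S'$ onto smooth surfaces.
The surface $S'$ is a del Pezzo surface of degree $5+|\Theta|$.
In degree eight it is $\mathbb{F}_1$ if $\Theta$ can be enlarged, and $\P^1\times\P^1$ if it cannot.
This explains the last column of~\eqref{table}.
We define
\begin{equation*}
\cY_\varphi=\cY_\Gamma,\qquad \rho_\varphi=\rho_\Gamma,\qquad\text{where}\quad\Gamma=\Gamma_0\cup\Theta.
\end{equation*}

On $U_\Gamma$ the point $P_6$ differs from $P_1,\dots,P_5$.
Projecting from it, we obtain points $Q_1,\dots,Q_5\in\P^1$.
No four of them coincide, since no five of the $P_i$ are collinear.
Moreover, if $\{i,j,k,l,r\}=\{1,\dots,5\}$, then
\begin{equation}\label{eq:triple}
Q_k=Q_l=Q_r\quad\text{exactly on}\quad B_{ij}\cap U_\Gamma,
\end{equation}
and this set is empty unless $ij\in\Theta$.
For $\Theta=\varnothing$ we thus get a morphism $p'\colon\cY_{5,1}\to S$.

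\begin{lemma}\label{lemma:projection}
The morphisms $p$ and $p'$ differ by an automorphism of $S$.
\end{lemma}

\begin{proof}
Both are surjective and $\fS_5$-equivariant.
Both have connected fibers: a general fiber of $p'$ is dominated by an open subset of a product of five lines through $P_6$, so it is irreducible.
The group $\Pic(\cY_{5,1})^{\fS_5}$ has rank two, see~\cite[\S2.2]{CKS}, so the cone of invariant nef classes has two boundary rays.
One of them is spanned by the big class $\rho_{5,1}^*(-K_\cY)$.
The classes $p^*(-K_S)$ and $p'^*(-K_S)$ are invariant, nef, and not big, so both span the other ray.
Hence $p$ and $p'$ contract the same curves.
\end{proof}

We use this lemma to identify $p$ with $p'$.

\begin{proposition}\label{proposition:dP}
The rational map $p_\varphi\colon\cY_\varphi\dashrightarrow S'$ defined by~\eqref{diagram:main} is a morphism.
Away from the points blown up by $\varphi$, it coincides with the $\P^2$-bundle $p$.
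The map $\cY_{5,1}\dashrightarrow\cY_\varphi$ is the flop of the surfaces $R_{L_{ij}}$ with $ij\in\Theta$.
\end{proposition}

\begin{proof}
We may assume that $\Theta$ is listed in~\eqref{table}.
The vector $c$ in its row satisfies $c_i+c_j\leqslant\frac12|c|$ for all $i\neq j$, with equality exactly when $ij\in\Theta$.
Let $S_c$ be the GIT quotient of $(\P^1)^5$ with weights $c$; it is a normal projective surface.
A quintuple is $c$-semistable if coinciding points always have total weight at most $\frac12|c|$, and $c$-stable if the inequalities are strict.

Every quintuple parameterized by $S$ is $c$-semistable, so we get a morphism $S\to S_c$.
Off the lines $L_{ij}$ with $ij\in\Theta$, the quintuples are $c$-stable and the morphism is injective.
For $ij\in\Theta$, every semistable quintuple with $Q_i=Q_j$ or with $Q_k=Q_l=Q_r$ degenerates to the one satisfying both conditions.
All of these therefore define the same point $o_{ij}\in S_c$.
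Thus $S\to S_c$ is birational and contracts exactly the lines that $\varphi$ does, so $S_c=S'$.

By~\eqref{eq:triple}, the quintuple attached to any point of $U_\Gamma$ is $c$-semistable.
We obtain a $T$-invariant morphism $U_\Gamma\to S'$, which descends to $p_\varphi$.

The set $U_\Gamma$ is obtained from $U_{\Gamma_0}$ by removing the sets $A_{ij}\cap U_{\Gamma_0}$ and adding the sets $B_{ij}\cap U_\Gamma$, for $ij\in\Theta$.
Both lie over $o_{ij}$, which proves the second assertion.
Finally, $(A_{ij}\cap U_{\Gamma_0})/T$ is an irreducible surface in $\cY_{5,1}$.
It is contracted by $\rho_{5,1}$ into the line $\Lambda_{ij}$, and mapped by $p$ into $L_{ij}$.
So it is the component $R_{L_{ij}}$ of the exceptional locus of $\rho_{5,1}$.
\end{proof}

\subsection{Proofs of Theorem~\ref{theorem:coble} and Corollary~\ref{corollary:equivariant}}

By Theorem~\ref{theorem:points} and Lemma~\ref{lemma:action}, the small resolutions of $\cY$ form six orbits under $\Aut(\cY)$,
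each containing a resolution~$\rho_\varphi$.
This proves~(ii).
The second column of~\eqref{table} shows that all of them are projective.
The orbit of $\Gamma$ has $1440/|\Aut(\Gamma)|$ elements, so the total number is
\begin{equation*}
12+120+360+240+120+30=882.
\end{equation*}
Assertion~(i) is Proposition~\ref{proposition:dP}.

The anticanonical class of a small resolution is the pullback of the ample class $-K_\cY$, so $\cY$ is its anticanonical model.
Hence every isomorphism between two small resolutions descends to an automorphism of $\cY$.
It follows that the isomorphism classes are the orbits, and the automorphism groups are the stabilizers.
This gives~(iii).

A resolution is $G$-equivariant if and only if $G$ lies in its stabilizer.
The graphs in the first five rows of~\eqref{table} have a unique apex, so their stabilizers lie in the stabilizer of $\rho_{5,1}$.
The last row is the orbit of $\rho_{4,2}$.
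This proves Corollary~\ref{corollary:equivariant}.
\qed

\section{Small resolutions of $\fS_6$-invariant quartics}
\label{section:quartics}

Fix $t\in\Bbbk\setminus\mathfrak{D}$ and $\tau$ with $\tau^2=4t-1$.
We need the following facts from \cite[\S3 and~\S5.2]{CKS}.
\begin{itemize}
\item[(a)]
The divisor $\cX_\tau\cong X_t$ meets $\Sing(\cY)$ exactly in its $30$ nodes.
Each singular line of $\cY$ contains two of them, and each node lies on just one line.
\item[(b)]
One has $\sigma(\cX_\tau)=\cX_{-\tau}$, and $\rho_{5,1}^{-1}(\cX_{\pm\tau})\to\cX_{\pm\tau}$ are small resolutions.
\item[(c)]
The restriction map $\Cl(\cY)\to\Cl(\cX_\tau)$ is an isomorphism.
\item[(d)]
The natural $\fS_6$ preserves $\cX_\tau$ and is its full automorphism group.
\end{itemize}

\subsection{Restricting the resolutions}

For an admissible graph $\Gamma$, put $\cX_\Gamma=\rho_\Gamma^{-1}(\cX_\tau)$.

\begin{lemma}\label{lemma:restriction}
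The morphism $\cX_\Gamma\to\cX_\tau$ is a projective small resolution, and it determines~$\Gamma$.
\end{lemma}

\begin{proof}
It is projective by Theorem~\ref{theorem:coble}, and it is an isomorphism away from the nodes by~(a).
Let $z$ be a node, and let $\Lambda_{ij}$ be the only singular line through it.
Over a neighborhood of $z$, the set $U_\Gamma$ depends only on whether $ij\in\Gamma$.
So over this neighborhood $\rho_\Gamma$ coincides with $\rho_{5,1}$ if $\Gamma$ and $\Gamma_0$ agree at $ij$,
and with $\sigma\circ\rho_{5,1}$ otherwise.
By~(b), $\cX_\Gamma$ is a small resolution of $\cX_\tau$.

Write $\Gamma_0=\Gamma_a$; its complement is $\Gamma_{-a}$.
The class $a$ is relatively ample for $\rho_{5,1}$ and relatively anti-ample for $\sigma\circ\rho_{5,1}$.
So its degree on the exceptional curve of $\cX_\Gamma$ over $z$ is positive in the first case above, and negative in the second.
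Since every line $\Lambda_{ij}$ contains a node, these signs determine $\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:quartics}}

Let $X'\to\cX_\tau$ be a projective small resolution.
By~(c) and~\eqref{eq:Cl}, its relatively ample classes form a non-empty open cone in $\Q^6$, invariant under translation by $\Q\cdot\one$.
Choose a generic vector $a$ in this cone.
The same class is relatively ample on $\cX_{\Gamma_a}$ by Proposition~\ref{proposition:existence}.
The description~\eqref{eq:Proj}, applied to $\cX_\tau$, gives $X'=\cX_{\Gamma_a}$.
Together with Lemma~\ref{lemma:restriction}, this proves~(i).

The bijection in~(i) is equivariant for the natural $\fS_6$.
The quartic $X_t$ is the anticanonical model of its small resolutions, so by~(d) their isomorphism classes are the orbits of this group.
It has index two in $\Aut(\cY)$ and meets the twisted $\fS_6$ in $\fA_6$.
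Every group $\Aut(\Gamma)$ in~\eqref{table} contains an odd permutation, so it is not contained in the natural $\fS_6$.
Hence the natural $\fS_6$ has the same six orbits as $\Aut(\cY)$.
By Proposition~\ref{proposition:dP}, away from the points blown up by $\varphi$,
the morphism $\rho_\varphi^{-1}(\cX_\tau)\to S'$ is the flat conic bundle of \cite[Theorem~1.15]{CKS}.
This proves~(ii).

Finally, the stabilizer of $\cX_\Gamma$ in the natural $\fS_6$ is $\Aut(\Gamma)\cap\fA_6$.
So~(iii) follows from Corollary~\ref{corollary:equivariant}.
\qed

\end{document}
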